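# Order structure on the algebras of cyclic tilings and of cyclic subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutations and planar binary trees belong to the case $k=1$ of two families: the tilings of a $k$-dimensional cyclic zonotope, and the subdivisions of a $(k+1)$-dimensional cyclic polytope. We equip each family with an associative product and prove, for every $k$, that the product of two basis elements is the sum of an interval. For fine tilings we determine the dimensions and degrees in which the formula also holds for the flip order. For coherent tilings it always does, by a theorem on polytopes with nonnegative edge directions.

**Introduction.** Loday and Ronco [10] proved that the product of two permutations, of two planar binary trees, or of two vertices of cubes, is the sum of an interval $[u/v,\,u\backslash v]$. Reading [15] extended this to families of lattice quotients of the weak order. Palacios and Ronco [12] extended it to all faces of permutohedra and associahedra, and Curien, Delcroix-Oger and Obradović [3] to the faces of certain families of nestohedra. All these results concern coarsenings of the braid arrangement. Here we raise the dimension of the objects being multiplied. Fix $k\geq1$ and a field $\mathbb K$.

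Let $Z_n$ be the set of zonotopal tilings of the $k$-dimensional cyclic zonotope with $n+k-1$ generators. The fine tilings form a subset $B_n$, which underlies a higher Bruhat order of Manin and Schechtman [11]. For $\sigma\in Z_p$ and $\tau\in Z_q$, let $\sigma*\tau$ be the sum of the tilings in $Z_{p+q}$ which restrict to $\sigma$ on the first generators and to $\tau$ on the last ones. A tiling is encoded by a vector of signs, and for the componentwise order one easily gets
$$\sigma*\tau=\sum_{\sigma/\tau\,\leq\,\omega\,\leq\,\sigma\backslash\tau}\omega .\tag{1}$$

Let $D_n$ be the set of polyhedral subdivisions of the $(k+1)$-dimensional cyclic polytope with $n+k+1$ vertices, and let $Y_n$ be the subset of triangulations. We extend the second higher Stasheff–Tamari order [6] from $Y_n$ to $D_n$, and we construct two subdivisions $u/v$ and $u\backslash v$. For the product defined by restriction we prove
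$$u*v=\sum_{u/v\,\leq\,t\,\leq\,u\backslash v}t .\tag{2}$$
Both formulas remain true inside $B_n$ and $Y_n$, and they imply that the four algebras are free. For $k=1$ they are the formulas of [10] and [12].

The original order of Manin and Schechtman is generated by flips and has fewer relations than the sign order, so (1) for flips is a stronger statement. We prove that it holds for all $\sigma\in B_p$ and $\tau\in B_q$ if and only if
$$k\leq 2,\qquad\text{or}\qquad \min(p,q)=1,\qquad\text{or}\qquad p+q\leq5 .$$
The positive cases $k\leq2$ and $p+q\leq5$ rest on theorems of Felsner and Weil [7] and of Ziegler [18]. For factors sharing at most $k-3$ generators we decide the question for every individual pair. The obstruction is modelled on Ziegler's example with eight generators, which Poliakova [13] has generalized to all $k\geq3$. The new point is that both restrictions can be prescribed arbitrarily.

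Flips always suffice among coherent tilings. For each $k$ we describe three families of polytopes, which for $k=1$ are the permutohedra, the associahedra and the cubes. Their faces span a chain of three algebras, and in each of them
$$F*G=\sum_{F/G\,\leq\,H\,\leq\,F\backslash G}H\tag{3}$$
for an order which is generated, on vertices, by the oriented edges. We deduce (3) from a criterion that needs neither a simple polytope nor a lattice.

Sections 1, 2 and 3 study the orders on tilings, on subdivisions and on faces. Sections 4, 5 and 6 treat the corresponding algebras. The criterion for general polytopes is in the Appendix. We do not treat the flip order on arbitrary triangulations, and we construct no coproduct or dendriform splitting.

## 1. Two orders on the tilings of a cyclic zonotope

Write $[N]=\{1,\dots,N\}$. The *packet* of a set $K=\{g_0<\dots<g_{k+1}\}$ is the sequence $K\setminus g_{k+1},\dots,K\setminus g_0$, which lists its $(k+1)$-subsets in lexicographic order.

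**Definition 1.1** A *tiling* on $[N]$ is a map from the $(k+1)$-subsets of $[N]$ to $\{-<0<+\}$ whose values along each packet are monotone and include at most one zero, unless they are all zero. It is *fine* if it never vanishes. The *sign order* $\leq$ is the componentwise order.

By the theorems of Bohne–Dress and Las Vergnas [2, §§2.2 and 7.1], these maps encode the zonotopal tilings of the cyclic zonotope. Only the definition above is used in the proofs. A tiling restricts to any subset of $[N]$.

We identify a fine tiling with its set of positive subsets. Thus a fine tiling is a family of $(k+1)$-sets which meets every packet in an initial or a final segment. The *flip order* $\preceq$ on fine tilings is generated by the addition of one set. For $k=1$, fine tilings are inversion sets of permutations, and both orders are the weak order.

A *splitting* of $[N]$ is a covering by an initial segment $L$ and a final segment $R$. We put
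$$A=L\setminus R,\qquad C=L\cap R,\qquad B=R\setminus L,$$
and call a set *mixed* if it meets both $A$ and $B$. Given tilings $\sigma$ on $L$ and $\tau$ on $R$, a *shuffle* of $\sigma$ and $\tau$ is a tiling on $[N]$ with these two restrictions.

**Definition 1.2** Let $|C|\leq k-1$. The maps $\sigma/\tau$ (*over*) and $\sigma\backslash\tau$ (*under*) agree with $\sigma$ on $L$ and with $\tau$ on $R$. On mixed sets the first is $-$ and the second is $+$.

Other gluing operations on fine tilings appear in the operads of Koshevoy and Schechtman [9].

**Proposition 1.3** *If $|C|\leq k-1$, then $\sigma/\tau$ and $\sigma\backslash\tau$ are tilings, and the shuffles of $\sigma$ and $\tau$ form the interval between them in the sign order.*

*Proof.* A mixed $(k+2)$-set has at least three elements in $A\cup B$. So at most one entry of its packet is not mixed, and such an entry is the first or the last. A sequence which is constant and nonzero, except at one end, satisfies Definition 1.1. The remaining packets lie in $L$ or in $R$. The second assertion now follows from the definitions. $\square$

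**Remark 1.4** For $k\geq2$ the bound on $|C|$ is optimal. Take $|C|=k$, $A=\{a<b\}$ and $B=\{y<z\}$. Let $\sigma$ consist of the subsets of $L$ containing $a$, and $\tau$ of the subsets of $R$ containing $z$. Both $\{J\ni a\}\cup\tau$ and $\{J\ni z\}\cup\sigma$ are shuffles.

Choose distinct $c,c'\in C$ and put $E=C\setminus\{c,c'\}$. In any shuffle, the packet of $C\cup\{a,z\}$ forces $E\cup\{a,c',z\}$ to be positive. The packet of $E\cup\{a,b,c',z\}$ then forces $E\cup\{a,b,z\}$ to be positive. A shuffle below the two given ones would therefore read $-,+,\dots,-$ on the packet of $E\cup\{a,b,y,z\}$. Hence there is no least shuffle.

In the rest of this section all tilings are fine. Reversing $[N]$ preserves the flip order, and taking complements reverses it. The next lemma is the sweeping argument of [11] and [18].

**Lemma 1.5** *Let $I$ be an initial or a final segment of $[N]$. The members of $\omega$ contained in $I$ form a tiling $\omega_I$ on $[N]$, and $\omega_I\preceq\omega$.*

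*Proof.* By symmetry take $I=[j]$. In a packet not contained in $[j]$, only the first entry can lie in $[j]$. So $\omega_{[j]}$ is a tiling. It remains to descend by flips from $\omega_{[j]}$ to $\omega_{[j-1]}$.

By [18, Theorem 4.1], there is a total order on the $k$-subsets of $[j-1]$ with the following property: the $k$-subsets of a $(k+1)$-set $J$ appear in lexicographic order if $J\notin\omega$, and in the reverse order if $J\in\omega$. Remove the members $X\cup j$ of $\omega_{[j]}$ following this order on the sets $X$.

The packet of $J\cup j$ consists of $J$, followed by the sets $X\cup j$ with $X\subset J$, in lexicographic order. If $J\in\omega$, its positive entries form an initial segment and are removed from the right. Otherwise they form a final segment and are removed from the left. So every intermediate family is a tiling. $\square$

**Proposition 1.6** *Let $|C|\leq k-3$. Any two nonempty tilings $\sigma$ on $L$ and $\tau$ on $R$ have a shuffle $\omega$ such that $\sigma/\tau\not\preceq\omega$.*

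*Proof.* Choose $J_0\in\sigma$ and $J_1\in\tau$. Then $|J_0\cap A|\geq4$ and $|J_1\cap B|\geq4$. Let $a_1<a_2$ be the two smallest elements of $J_0$, and $b_1<b_2$ the two largest elements of $J_1$. Call an element *low* if it is at most $a_2$, *high* if it is at least $b_1$, and *central* otherwise.

For a mixed $(k+1)$-set $J$ put
$$\alpha=|J\cap A|,\qquad l=\min(2,\#\text{low elements of }J),\qquad h=\min(2,\#\text{high elements of }J).$$
Let $\omega$ agree with $\sigma$ on $L$ and with $\tau$ on $R$. Declare a mixed set negative exactly in the following cases:

- $\alpha\geq3$, and either $h=0$ or $(l,h)=(0,2)$;
- $\alpha=2$, and $(l,h)$ is $(2,0)$ or $(0,2)$;
- $\alpha=1$ and $l=0$.

*Step 1: $\omega$ is a tiling.* Let $K$ be a mixed $(k+2)$-set. It has at least five elements in $A\cup B$. Along its packet, $l$ is nonincreasing and $h$ is nondecreasing.

If $|K\cap B|=1$, the entries after the first have $\alpha\geq3$ and the same $h\leq1$, hence the same sign. If $|K\cap A|=1$, the entries before the last have $\alpha=1$ and the same $l$, hence the same sign. In all other cases every entry is mixed.

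Suppose that $|K\cap A|\geq3$.

- If $K$ has no high element, all entries are negative except those with $\alpha=2$ and $l<2$. These form a final segment.
- If $K$ has one high element, only the first entry is negative.
- If $K$ has at least two, the negative entries are those with $(l,h)=(0,2)$. They form a final segment.

Suppose that $|K\cap A|=2$. The last two entries have $\alpha=1$, and the others have $\alpha=2$.

- If $K$ has two low elements, the last two entries are positive and the others are negative exactly when $h=0$. The negative entries form an initial segment.
- If $K$ has one low element, only the last entry is negative.
- If $K$ has none, the last two entries are negative and the others are negative exactly when $h=2$. The negative entries form a final segment.

*Step 2: removal times.* Suppose that $\sigma/\tau$ is reached from $\omega$ by removing one set at a time. Let $\theta(J)$ be the number of the step at which $J$ is removed, with $\theta(J)=0$ for $J\notin\omega$ and $\theta(J)=\infty$ for $J\in\sigma/\tau$. All the families $\{\theta>i\}$ are tilings, so $\theta$ is monotone along every packet.

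Let $Y$ be a set of $k-1$ central elements and let $G=\{a_1,a_2\}\cup Y\cup\{b_1,b_2\}$. Let $s<t$ be elements of $G$ such that $\theta$ is positive and strictly monotone on the packets of $G\setminus s$ and $G\setminus t$. We claim:

(i) If $Y$ meets $A$, $s\in Y$, and $\theta$ decreases on the packet of $G\setminus t$, then it decreases on that of $G\setminus s$.

(ii) If $Y$ meets $B$, $t\in Y$, and $\theta$ increases on the packet of $G\setminus s$, then it increases on that of $G\setminus t$.

In case (i), the set $Y\cup\{b_1,b_2\}$ is mixed with $(l,h)=(0,2)$, so it is negative. It is the last entry of the packet of $G\setminus a_1$, and therefore $\theta$ is nonincreasing on that packet. Hence
$$\theta(G\setminus\{s,t\})>\theta(G\setminus\{a_1,t\})\geq\theta(G\setminus\{a_1,s\}),$$
which proves (i).

In case (ii), the set $\{a_1,a_2\}\cup Y$ is mixed with $(l,h)=(2,0)$, so it is negative. It is the first entry of the packet of $G\setminus b_2$. Hence
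$$\theta(G\setminus\{s,t\})>\theta(G\setminus\{s,b_2\})\geq\theta(G\setminus\{t,b_2\}),$$
which proves (ii).

*Step 3: contradiction.* For a set $X$ of $k-2$ central elements put $K_X=\{a_1,a_2\}\cup X\cup\{b_1,b_2\}$. Each entry of its packet is mixed with $l,h\geq1$, hence positive. So $\theta$ is strictly monotone there. Call $X$ *decreasing* or *increasing* accordingly.

A set of $k-1$ elements cannot lie in $C$, so it meets $A$ or $B$. By (i) or (ii), a decreasing $X$ therefore stays decreasing when one of its elements is replaced by a larger central element.

Put $M_0=J_0\setminus\{a_1,a_2\}$ and $M_1=J_1\setminus\{b_1,b_2\}$. The packet of $J_0\cup b_1$ is positive and $\theta$ begins with $\infty$ on it. By (i), with $Y=M_0$ and $t=b_2$, the set $X_0=M_0\setminus\max M_0$ is decreasing. The packet of $a_2\cup J_1$ is positive and $\theta$ ends with $\infty$ on it. By (ii), with $Y=M_1$ and $s=a_1$, the set $X_1=M_1\setminus\min M_1$ is increasing.

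The $i$th element of $X_0$ is at most $\max L-k+1+i$, and that of $X_1$ is at least $\min R+i$, which is larger. Replacing the elements of $X_0$ by those of $X_1$, from the last to the first, shows that $X_1$ is decreasing. This is a contradiction. $\square$

Call a tiling *full* if all its signs are positive.

**Theorem 1.7** *Let $|C|\leq k-3$, and let $\sigma$ and $\tau$ be fine tilings on $L$ and $R$.*

*(a) Every fine shuffle is $\succeq\sigma/\tau$ if and only if $\sigma$ or $\tau$ is empty.*

*(b) Every fine shuffle is $\preceq\sigma\backslash\tau$ if and only if $\sigma$ or $\tau$ is full.*

*The two conditions remain sufficient whenever $|C|\leq k-1$.*

*Proof.* If $\tau$ is empty, then $\sigma/\tau=\omega_L$ for every shuffle $\omega$. If $\sigma$ is empty, then $\sigma/\tau=\omega_R$. Lemma 1.5 gives sufficiency in (a), and Proposition 1.6 gives necessity. Taking complements gives (b). $\square$

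## 2. Ordering of the subdivisions of a cyclic polytope

Put $d=k+1$. Place the vertices $0,1,\dots,N$ in this order on the moment curve in $\mathbb R^d$. We identify a subdivision of their convex hull with the family of vertex sets of its $d$-dimensional cells. Three standard facts are used [4, §6.1]. Every cell is a simplicial polytope. All $d$-simplices with increasingly ordered vertices have the same orientation. Any $d+2$ vertices form a circuit whose two halves alternate.

The *gap* $g\in[N]$ lies between the vertices $g-1$ and $g$. A set of $j$ gaps cuts the vertices into *blocks*, numbered $0,\dots,j$ from left to right. The *box* of a set $V$ of vertices is the family of $d$-sets of gaps $H=\{h_1<\dots<h_d\}$ such that $V$ meets every block of $H$.

Let $t^-$ and $t^+$ be the triangulations given by the lower and the upper facets of the cyclic polytope in $\mathbb R^{d+1}$. By Gale's evenness criterion, the boxes of $t^-$ are obtained by fixing $h_d,h_{d-2},\dots$, and those of $t^+$ by fixing $h_{d-1},h_{d-3},\dots$.

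For triangulations, the descriptions by boxes and by signs given below are due to Thomas [16], [17]. We need them for all subdivisions.

**Lemma 2.1** *A family of vertex sets, each with at least $d+1$ elements, is a subdivision if and only if its boxes partition the $d$-subsets of $[N]$.*

*Proof.* Identify simplicial chains with the exterior algebra on $e_0,\dots,e_N$, and put $f_g=e_g-e_{g-1}$. The boundary of a simplex $s=\{v_0<\dots<v_d\}$ is
$$(e_{v_1}-e_{v_0})\wedge\dots\wedge(e_{v_d}-e_{v_{d-1}})=\sum_{H\in\operatorname{box}(s)}f_{h_1}\wedge\dots\wedge f_{h_d}.$$
So a family of simplices has the partition property exactly when its sum has the same boundary as $t^-$. Every triangulation has this boundary. Conversely, a family with this boundary covers each generic point once, and each of its interior $(d-1)$-faces has one simplex on either side. It is therefore a triangulation [4, §4.5].

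For a general family, triangulate each member $V$. By the simplicial case applied to $V$, the box of $V$ is the disjoint union of the boxes of its simplices. Thus the partition property says that all these simplices together form a triangulation.

This is so for a subdivision, because its cells are simplicial. Conversely, if it is so, the cells cover the polytope and have disjoint interiors. The intersection of two cells is then a convex subcomplex contained in a proper face of each. These faces are simplices, so the intersection is a common face. $\square$

Let $t$ be a subdivision and $\Gamma$ a set of gaps. Merge the vertices in each block of $\Gamma$, and keep the images of cells which still have at least $d+1$ vertices. Their boxes are the traces of the boxes of $t$ on $\Gamma$. By Lemma 2.1 they form a subdivision, the *restriction* $t|\Gamma$. Restriction is transitive and preserves triangulations.

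**Definition 2.2** Let $K$ be a set of $d+1$ gaps. The sign $t(K)$ is $-$, $0$ or $+$ according as $t|K$ is the lower triangulation, the trivial subdivision or the upper triangulation of a circuit. We write $t\leq t'$ if $t(K)\leq t'(K)$ for every $K$.

All signs of $t^-$ are $-$, and all signs of $t^+$ are $+$. We call the blocks $d+1,d-1,\dots$ of $K$ *upper*, and the blocks $d,d-2,\dots$ *lower*.

**Lemma 2.3** *(a) One has $t(K)\geq0$ if and only if some cell meets every upper block of $K$. One has $t(K)\leq0$ if and only if some cell meets every lower block.*

*(b) A subdivision is determined by its signs, so $\leq$ is a partial order.*

*Proof.* (a) Each simplex of the upper triangulation of a circuit omits one lower vertex, and vice versa. This gives necessity.

Suppose that a cell $V$ meets every upper block while $t(K)=-$. Some cell $V'$ then meets all blocks except one upper block. Choose a vertex of $V$ in each upper block and a vertex of $V'$ in each lower block. These are the two halves of a circuit, so their relative interiors meet. The meeting point lies in the common face of $V$ and $V'$, which must therefore contain both halves. Then $V'$ meets every block, a contradiction. The other assertion is symmetric.

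(b) If two $d$-sets $H,H'$ differ in one element, the sign of $H\cup H'$ decides whether they lie in the same box. Every box is connected under such exchanges: if $v_0<v_1<\cdots$ are the vertices of the cell, replace successively $h_i$ by $v_{i-1}+1$ for $i=1,\dots,d$. So the signs determine the boxes. A box determines the boundary of its cell, by the proof of Lemma 2.1. $\square$

For triangulations, $t\not\leq t'$ thus means that $t$ contains the upper half of a circuit whose lower half lies in $t'$. Equivalently, the lift of $t$ to $\mathbb R^{d+1}$ is somewhere strictly above that of $t'$. So $\leq$ extends the second higher Stasheff–Tamari order.

Now let $p,q\geq1$ and $N=p+q+k$. Put $a=p+1$ and $b=p+k$, and consider the sets of gaps $L=[1,b]$ and $R=[a,N]$. Place $u\in D_p$ on the vertices $0,\dots,b$ and $v\in D_q$ on the vertices $a-1,\dots,N$. Let $\bar u$ be $u$ with the vertex $b$ replaced by $N$. Let $\bar v$ be $v$ with the vertex $a-1$ replaced by $0$. The boxes of these four families partition the following *regions*:
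$$u:\ h_d\leq b,\qquad \bar u:\ h_{d-1}<b,\qquad v:\ h_1\geq a,\qquad \bar v:\ h_2>a .$$

**Definition 2.4** The family $u/v$ (*over*) consists of the cells of $u$, the cells of $v$ if $d$ is odd or of $\bar v$ if $d$ is even, and the simplices of $t^-$ whose boxes avoid these two regions.

The family $u\backslash v$ (*under*) consists of the cells of $\bar u$, the cells of $\bar v$ if $d$ is odd or of $v$ if $d$ is even, and the simplices of $t^+$ whose boxes avoid these two regions.

For $k=1$ these are the two graftings of planar trees. For $k=2$ and $p=q=1$ one finds $u/v=\{0123,1234,0134\}$ and $u\backslash v=\{0124,0234\}$. For triangulations and $q=1$, they are the two extreme extensions by a vertex used in [5].

**Lemma 2.5** *Both $u/v$ and $u\backslash v$ are subdivisions, with restrictions $u$ to $L$ and $v$ to $R$.*

*Proof.* In each case the two regions are
$$h_i-i\leq p-1\qquad\text{and}\qquad h_j-j\geq p,$$
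where $i=d$ for over, $i=d-1$ for under, and $j\in\{1,2\}$ has the parity of $i$. Since $j\leq i$, we have $h_j-j\leq h_i-i$. So the regions are disjoint.

Both $h_i$ and $h_j$ are constant on each box of the reference triangulation, which is $t^-$ for over and $t^+$ for under. The complement of the two regions is therefore a union of such boxes, and Lemma 2.1 applies. Finally, the first region contains all $d$-subsets of $L$, and the second contains all $d$-subsets of $R$. This gives the restrictions. $\square$

**Theorem 2.6** *A subdivision $t\in D_{p+q}$ satisfies $t|L=u$ and $t|R=v$ if and only if $u/v\leq t\leq u\backslash v$.*

*Proof.* If the inequalities hold, then $t$ has the signs of $u$ on $L$ and those of $v$ on $R$. Lemma 2.3(b) gives the restrictions.

Conversely, let $t|L=u$ and $t|R=v$, and let $K=\{g_0<\dots<g_d\}$.

*Step 1: $(u/v)(K)\leq t(K)$.* We may assume that $(u/v)(K)\geq0$. Some cell $V$ of $u/v$ then meets every upper block of $K$, and $V$ is not a simplex of $t^-$.

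If $V$ belongs to $u$, it meets the last block, so $K\subset L$. If $d$ is odd and $V$ belongs to $v$, it meets block $0$, so $K\subset R$. In these cases the two signs are equal.

There remains the case where $d$ is even and $V$ belongs to $\bar v$. Since $V$ meets block $1$, we have $g_1>a$. Let $K'\subset R$ be obtained from $K$ by replacing $g_0$ with $\max(g_0,a)$. All $d$-subsets of $K$ and of $K'$ lie in the region of $\bar v$, whose cells use none of the vertices $1,\dots,a-1$. Hence
$$(u/v)(K)=v(K')=t(K').$$
Passing from $K'$ to $K$ moves vertices from the lower block $0$ to the upper block $1$. By Lemma 2.3(a), $t(K')\leq t(K)$.

*Step 2: $t(K)\leq(u\backslash v)(K)$.* We may assume that $(u\backslash v)(K)\leq0$. Some cell $V$ of $u\backslash v$, not a simplex of $t^+$, meets every lower block.

If $d$ is even and $V$ belongs to $v$, then $K\subset R$ and the signs are equal. If $V$ belongs to $\bar u$, it meets block $d$, so $g_{d-1}<b$; we then replace $g_d$ by $\min(g_d,b)$. If $d$ is odd and $V$ belongs to $\bar v$, then $g_1>a$; we then replace $g_0$ by $\max(g_0,a)$.

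In the last two cases the new set $K'$ lies in $L$ or in $R$, and $(u\backslash v)(K)=t(K')$ as in Step 1. Passing from $K'$ to $K$ now moves vertices from an upper block to a lower block. So $t(K)\leq t(K')$. $\square$

**Remark 2.7** Step 1 gives all the signs of $u/v$. The sign is $u(K)$ if $K\subset L$. It is $v(K)$ if $d$ is odd and $K\subset R$, and $v(K')$ if $d$ is even and $g_1>a$. It is $-$ otherwise.

## 3. Ordering of the faces of higher permutohedra and associahedra

For $x\in\mathbb R^{n-1}$, choose a function $h:[n+k-1]\to\mathbb R$ with finite differences $\Delta^kh(i)=x_i$. It is unique up to a polynomial of degree less than $k$. So the divided difference of $h$ on a $(k+1)$-set $J$ is a linear form in $x$:
$$h[J]=\langle c_J,x\rangle .$$

**Lemma 3.1** *The $i$th coordinate of $c_J$ is positive if $\min J\leq i$ and $i+k\leq\max J$, and zero otherwise.*

*Proof.* For $J=[i,i+k]$ one has $c_J=e_i/k!$. Otherwise choose $g\notin J$ between $\min J$ and $\max J$, and put $K=J\cup g$. The divided difference $h[K\setminus j]$ is an affine function of $j\in K$. So $c_J$ is a combination, with positive coefficients, of $c_{K\setminus\min K}$ and $c_{K\setminus\max K}$. The ranges of these two sets share at least $k$ points, so every interval $[i,i+k]$ in the range of $J$ lies in one of them. We conclude by induction on $\max J-\min J$. $\square$

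Let $W\subset[n+k-1]$ be an interval with at least $k+1$ elements. The function $h$ induces a regular subdivision of $W$. Its cells are the maximal contact sets of $h$ with polynomials of degree less than $k$ lying below $h$ on $W$. By the theorem of Gelfand, Kapranov and Zelevinsky [8], the cones of vectors $x$ inducing a given subdivision form the normal fan of a polytope $\Sigma_W$, the secondary polytope.

**Definition 3.2** We consider the following Minkowski sums in $\mathbb R^{n-1}$:
$$\mathrm{Perm}_n=\sum_J[0,c_J],\qquad \mathrm{Ass}_n=\sum_W\Sigma_W,\qquad \mathrm{Cube}_n=\sum_i[0,e_i].$$

The normal fan of $\mathrm{Perm}_n$ is a discriminantal arrangement [11]. Its faces correspond to the *coherent* tilings $J\mapsto\operatorname{sign}h[J]$, and its edges to flips. For $k=1$ the polytopes $\Sigma_W$ are simplices, and $\mathrm{Ass}_n$ has the normal fan of Loday's associahedron [14].

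The signs of the $h[J]$ determine all the regular subdivisions, and those of the intervals $[i,i+k]$ record the signs of the $x_i$. So each of the three normal fans refines the next one. In particular every edge is parallel to some $c_J$. By Lemma 3.1, the three polytopes are *positive* in the sense of the Appendix, and we order their faces by Definition A.1.

Write $P^x$ for the face of $P$ on which $x$ is maximal. We place a product $P_p\times P_q$ in $\mathbb R^{p-1}\times\{0\}\times\mathbb R^{q-1}$.

**Definition 3.3** A family of positive polytopes $P_n\subset\mathbb R^{n-1}$ is *multiplicative* if, for all $p,q\geq1$:

(a) the normal fan of $P_{p+q}$ refines that of $P_p\times P_q$;

(b) the two faces $P_{p+q}^{\pm e_p}$ have the same normal fan as $P_p\times P_q$.

For faces $F$ of $P_p$ and $G$ of $P_q$, let $F/G$ and $F\backslash G$ be the faces of $P_{p+q}^{-e_p}$ and of $P_{p+q}^{e_p}$, respectively, which correspond to $F\times G$.

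**Proposition 3.4** *The three families of Definition 3.2 are multiplicative.*

*Proof.* Put $L=[1,p+k-1]$ and $R=[p+1,p+q+k-1]$. In each family, $P_p\times P_q$ is given by the summands whose index set lies in $L$ or in $R$, the segment $[0,e_i]$ being indexed by $[i,i+k]$. This gives (a).

For (b), let $S$ be one of the other summands. We must show that the face $(S^{\pm e_p})^x$ is determined by $(P_p\times P_q)^x$. For the segments of $\mathrm{Perm}_{p+q}$ and $\mathrm{Cube}_{p+q}$, the face $S^{\pm e_p}$ is a point, by Lemma 3.1.

Let $S=\Sigma_W$, and let $h_0$ be a function associated with $\pm e_p$. The face $(S^{\pm e_p})^x$ records the subdivision obtained by subdividing each cell of $h_0$ according to $h$. Only cells with at least $k+1$ points can be subdivided. On such a cell the divided differences $h_0[J]$ vanish, so by Lemma 3.1 the cell lies in $L$ or in $R$. Since $h_0$ is a polynomial of degree less than $k$ on each of $L$ and $R$, the cell is all of $W\cap L$ or all of $W\cap R$. Its subdivision by $h$ is thus recorded by a summand of $P_p\times P_q$. $\square$

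## 4. The graded algebra of tilings

Let $Z_n$ be the set of tilings on $[n+k-1]$, and put $\mathbb K[Z_\infty]=\mathbb K\oplus\bigoplus_{n\geq1}\mathbb K[Z_n]$. For $\sigma\in Z_p$ and $\tau\in Z_q$, define $\sigma*\tau$ as the sum of their shuffles for the splitting
$$L=[1,p+k-1],\qquad R=[p+1,p+q+k-1].$$
The algebra $\mathbb K[B_\infty]$ is defined in the same way with fine tilings only. For $k=1$ it is the algebra of Malvenuto and Reutenauer.

**Theorem 4.1** *For every $k\geq1$, the algebras $\mathbb K[Z_\infty]$ and $\mathbb K[B_\infty]$ are associative, and formula (1) holds in both for the sign order.*

*Proof.* Both bracketings of a triple product give the sum of the tilings with three prescribed restrictions. The formula is Proposition 1.3, together with the fact that $/$ and $\backslash$ preserve fineness. $\square$

**Theorem 4.2** *Let $p,q\geq1$. The formula*
$$\sigma*\tau=\sum_{\sigma/\tau\,\preceq\,\omega\,\preceq\,\sigma\backslash\tau}\omega$$
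*holds in $\mathbb K[B_\infty]$ for all $\sigma\in B_p$ and $\tau\in B_q$ if and only if $k\leq2$, or $\min(p,q)=1$, or $p+q\leq5$.*

*Proof.* Put $N=p+q+k-1$. On fine tilings the flip order equals the sign order if $k=1$ or $N-k\leq4$ [18, Theorem 4.5], and also if $k=2$ [7]. If $p=1$ or $q=1$, the corresponding factor has no signs. It is both empty and full, and Theorem 1.7 applies.

Now let $k\geq3$, $p,q\geq2$ and $N\geq k+5$. Put $J_0=[1,k+1]$ and $J_1=[N-k,N]$. The splitting of $[N]$ into $[1,k+1]$ and $[5,N]$ has overlap $k-3$. Proposition 1.6, applied to the tilings $\{J_0\}$ and $\{J_1\}$, gives a tiling $\omega$ containing $J_0$ and $J_1$ with $\{J_0,J_1\}\not\preceq\omega$.

Let $\sigma\in B_p$ and $\tau\in B_q$ be the restrictions of $\omega$ to $L$ and $R$. Lemma 1.5 gives $\{J_0\}\preceq\sigma$ and $\{J_1\}\preceq\tau$. A flip in either factor is a flip of $\sigma/\tau$, so $\{J_0,J_1\}\preceq\sigma/\tau$. Hence $\omega$ is a term of $\sigma*\tau$ with $\sigma/\tau\not\preceq\omega$. $\square$

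**Corollary 4.3** *Let $\xi$ be the element of $B_1$, let $2\leq j\leq k-1$, and let $\sigma,\tau$ be fine tilings of degree at least $2$. The terms of $\sigma*\xi^{*j}*\tau$ form an interval of the flip order if and only if one of $\sigma,\tau$ is empty and the other is full.*

*Proof.* These terms are the fine shuffles for a splitting with overlap $k-1-j$. By Proposition 1.3, the ends of such an interval can only be $\sigma/\tau$ and $\sigma\backslash\tau$. Apply Theorem 1.7, noting that a tiling of degree at least $2$ cannot be both empty and full. $\square$

## 5. The graded algebra of subdivisions

Put $\mathbb K[D_\infty]=\mathbb K\oplus\bigoplus_{n\geq1}\mathbb K[D_n]$. For $u\in D_p$ and $v\in D_q$, let $u*v$ be the sum of all $t\in D_{p+q}$ such that
$$t|[1,p+k]=u\qquad\text{and}\qquad t|[p+1,p+q+k]=v .$$
The algebra $\mathbb K[Y_\infty]$ is defined in the same way with triangulations only.

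**Theorem 5.1** *For every $k\geq1$, the algebras $\mathbb K[D_\infty]$ and $\mathbb K[Y_\infty]$ are associative, and formula (2) holds in both.*

*Proof.* Associativity follows from the transitivity of restriction. The formula is Theorem 2.6, together with the fact that $/$ and $\backslash$ preserve triangulations. $\square$

The next consequence uses sums over upper sets, a device familiar from the case of permutations [1].

**Corollary 5.2** *The algebras $\mathbb K[Z_\infty]$, $\mathbb K[B_\infty]$, $\mathbb K[D_\infty]$ and $\mathbb K[Y_\infty]$ are free. Each is freely generated by the sums $E_u=\sum_{t\geq u}t$, where $u$ runs over the elements of positive degree which are indecomposable for $/$.*

*Proof.* The $E_u$ form a basis, by triangularity. The operation $/$ is order preserving, by Definition 1.2 and Remark 2.7. With Proposition 1.3 and Theorem 2.6, this shows that $t\geq u/v$ exactly when $t|L\geq u$ and $t|R\geq v$. Hence
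$$E_u*E_v=E_{u/v},$$
and $/$ is associative.

Suppose that $u/v=u'/v'$. If $u$ and $u'$ have the same degree, restriction gives $u=u'$ and $v=v'$. If $u$ has the smaller degree, let $w$ be the restriction to the range common to $u'$ and $v$. The explicit signs of the operation $/$ give $u'=u/w$ and $v=w/v'$. So factorization into indecomposables is unique. $\square$

## 6. The graded algebras of faces

Let $(P_n)$ be a multiplicative family, and let $\mathbb K[P_\infty]$ be spanned by a unit and the nonempty faces of all the $P_n$. Write $x=(x',x_p,x'')\in\mathbb R^{p+q-1}$. By Definition 3.3(a), the face $P_{p+q}^x$ determines the pair $(P_p^{x'},P_q^{x''})$. Let $F*G$ be the sum of the faces whose pair is $(F,G)$. Using vertices only defines a second algebra.

**Theorem 6.1** *For every multiplicative family, both algebras are associative and satisfy formula (3). On vertices, the order is generated by the oriented edges.*

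*Proof.* Both bracketings of a triple product give the sum of the faces $P_n^x$ for which three groups of coordinates of $x$ select three prescribed faces. The formula is Theorem A.3 with $P=P_{p+q}$, $Q=P_p\times P_q$ and $e=e_p$. The last assertion is part of Proposition A.2. $\square$

**Corollary 6.2** *For every $k\geq1$ there are injective algebra homomorphisms*
$$\mathbb K[\mathrm{Cube}_\infty]\longrightarrow\mathbb K[\mathrm{Ass}_\infty]\longrightarrow\mathbb K[\mathrm{Perm}_\infty],$$
*and formula (3) holds in all three algebras. The same is true for vertices. In particular, every coherent fine shuffle of $\sigma$ and $\tau$ lies on an increasing path of flips from $\sigma/\tau$ to $\sigma\backslash\tau$ through coherent tilings.*

*Proof.* Apply Proposition 3.4 and Theorem 6.1. The maps $\mathrm{Perm}_n^x\mapsto\mathrm{Ass}_n^x\mapsto\mathrm{Cube}_n^x$ are surjective and commute with restriction. Their transposes are therefore injective homomorphisms. By Lemma 3.1, the operations $/$ and $\backslash$ on coherent tilings are those of Definition 1.2. $\square$

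For $k=1$ and vertices, this is the chain of three algebras of [10], with its three product formulas.

## Appendix. The order on the faces of a positive polytope

We order $\mathbb R^m$ coordinatewise and write $\mathbf 1=(1,\dots,1)$.

**Definition A.1** A polytope $P\subset\mathbb R^m$ is *positive* if each edge is parallel to a nonnegative vector. We orient the edge along this vector. The relation $\leq$ on the nonempty faces of $P$ is generated transitively by
$$P^x\leq P^y\qquad\text{for }x\leq y .$$

For example, every generalized permutohedron, of any finite Coxeter type, is positive in the basis of simple roots.

**Proposition A.2** *The relation $\leq$ is a partial order. Two vertices satisfy $v\leq v'$ if and only if there is an oriented path from $v$ to $v'$.*

*Proof.* No edge is orthogonal to $\mathbf 1$. So each face $F$ has a unique source $s(F)$ and a unique sink $t(F)$. Every vertex of $F$ lies on an oriented path between them, whence $s(F)\leq z\leq t(F)$ coordinatewise for all $z\in F$.

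Let $x\leq y$. For small $\epsilon>0$ we have $s(P^x)=P^{x-2\epsilon\mathbf 1}$ and $s(P^y)=P^{y-\epsilon\mathbf 1}$. The segment joining these two vectors has a strictly positive direction. After a small perturbation it meets no cone of codimension two in the normal fan. Each wall it crosses then gives an edge traversed in its orientation. So there is an oriented path from $s(P^x)$ to $s(P^y)$, and likewise for sinks.

Conversely, if $P^x$ is an edge from $v$ to $v'$, then $v=P^{x-\epsilon\mathbf 1}\leq P^{x+\epsilon\mathbf 1}=v'$. This proves the assertion on vertices.

In a cycle of generating relations, all faces must have the same source $s$ and the same sink $t$. Consider one of its relations, given by $x\leq y$. Then $\langle y-x,t-s\rangle=0$, and both vectors are nonnegative. So $y-x$ is constant on $\{z\mid s\leq z\leq t\}$. This set contains both $P^x$ and $P^y$, which are therefore equal. $\square$

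**Theorem A.3** *Let $P$ be a positive polytope, and let $Q$ be a polytope whose normal fan is refined by that of $P$. Put $\rho(P^x)=Q^x$. Let $e\geq0$ be a linear form which is constant on $Q$, and let $G$ be a face of $Q$.*

*The fibre $\rho^{-1}(G)$ is an interval if and only if its members contained in $P^{-e}$ have a least element and its members contained in $P^{e}$ have a greatest element. These are then the ends of the interval.*

*In particular, if $P^{-e}$ and $P^{e}$ have the same normal fan as $Q$, then $\rho^{-1}(G)$ is the interval between their faces corresponding to $G$.*

*Proof.* The edges of $Q$ are parallel to edges of $P$, so $Q$ is positive. The map $\rho$ preserves the generating relations. By Proposition A.2 for $Q$, a face lying between two members of a fibre belongs to that fibre.

Let $Q^x=G$. For large $\lambda$ we have
$$(P^{-e})^x=P^{x-\lambda e}\ \leq\ P^x\ \leq\ P^{x+\lambda e}=(P^{e})^x ,$$
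and all three faces lie in $\rho^{-1}(G)$ because $e$ is constant on $Q$. Thus every member of the fibre is above a member contained in $P^{-e}$ and below a member contained in $P^{e}$. The criterion follows. Under the last hypothesis, the fibre has exactly one member in each of these two faces. $\square$
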